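\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[The kernel in Koll\'ar's injectivity theorem]
{The kernel in Koll\'ar's injectivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{injectivity theorems, multiplier ideal sheaves,
harmonic forms, principal values}
\subjclass[2020]{Primary 32L10; Secondary 32J25, 32W05.}
\newcommand{\lla}{{\langle\!\langle}}
\newcommand{\rra}{{\rangle\!\rangle}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\Ha}{\mathcal H^{n,q}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\xIm}{\operatorname{Im}}
\newcommand{\xId}{\operatorname{Id}}
\newcommand{\Nak}{\operatorname{Nak}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{thm}{Theorem}[section]
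\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Koll\'ar type theorems say that a section $s$ of a line bundle $L$ acts
injectively on the cohomology of a semi-positively twisted canonical
bundle, provided that the curvature of the twist dominates that of $L$.
We drop this proviso and compute the kernel. On a compact K\"ahler
manifold it is the image of the cup product with $c_1(L)$. We prove this
for every $L$ when the metric of the twist has analytic singularities.
For arbitrary singularities we prove it under hypotheses which cover both
Fujino's curvature condition and all semi-positive $L$. In these cases we
obtain a necessary and sufficient numerical condition for injectivity.
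\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fujino gave the following analytic form of the injectivity theorems of
Koll\'ar \cite{kollar} and Enoki \cite{enoki}.

\begin{thm}[{\cite[Theorem 1.2]{fujino}}]\label{fuj}
On a compact K\"ahler manifold $X$, consider a holomorphic vector bundle
$E$ and a holomorphic line bundle $L$ with smooth hermitian metrics, and a
holomorphic line bundle $F$ with a singular hermitian metric $h_F$.
Suppose that
\begin{itemize}
\item[(i)] $h_F$ is smooth outside a subvariety $Z$,
\item[(ii)] the current $\ii\Theta(F)$ is bounded below by a smooth form,
\item[(iii)] $\ii\Theta(E\otimes F)\geq_{\Nak}0$,
\item[(iv)] $\ii\Theta(E\otimes F)\geq_{\Nak}
\varepsilon\,\xId_E\otimes\ii\Theta(L)$,
\end{itemize}
where {\em(iii)} and {\em(iv)} are required outside $Z$ and
$\varepsilon$ is a positive constant. Put
$\G=E\otimes F\otimes\J(h_F)$. Then every nonzero $s\in H^0(X,L)$ induces
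injections $H^q(X,K_X\otimes\G)\to H^q(X,K_X\otimes\G\otimes L)$,
$q\geq0$.
\end{thm}

Without (iv) the map usually has a kernel, as one sees by taking $E$ and
$F$ trivial and $L$ ample. Our main theorem determines this kernel.

\begin{thm}[Main Theorem]\label{main}
Let $X$ be a compact K\"ahler manifold of dimension $n$. Let $(E,h_E)$ be
a holomorphic vector bundle with a smooth metric and $(F,h_F)$ a
holomorphic line bundle with a singular metric. Suppose that {\em(ii)}
holds and that {\em(iii)} holds almost everywhere. Put
$\G=E\otimes F\otimes\J(h_F)$. Let $s$ be a nonzero holomorphic section
of a line bundle $L$, with divisor $D$. Suppose that one of the following
holds.
\begin{itemize}
\item[(a)] $h_F$ has analytic singularities near every point of $D$.
\item[(b)] $L$ has a smooth metric for which {\em(iv)} holds almost
everywhere with a constant $\varepsilon\neq0$ of either sign.
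\item[(c)] $L$ has a singular metric $g$ with semi-positive curvature such
that, at every $x\in D$, either $\J(h_Fg^{1/2})_x=\J(h_F)_x$ or
$(h_F,g,s)$ is toroidal.
\end{itemize}
Then, for every $q\geq0$, the sequence
\begin{multline}\label{seq}
H^{q-1}(X,\Omega^{n-1}_X\otimes\G)
\xrightarrow{\ c_1(L)\cup\ }H^q(X,K_X\otimes\G)\\
\xrightarrow{\ \times s\ }H^q(X,K_X\otimes\G\otimes L)
\end{multline}
is exact. If {\em(b)} holds with $\varepsilon>0$, the first map is zero.
\end{thm}

Analytic and toroidal singularities are defined in
Definition \ref{toroidal}. The last assertion contains Theorem \ref{fuj}.
In case (a) nothing is asked of $L$ or $s$. Case (b) with $\varepsilon<0$
applies to every semi-positive $L$, whatever the singularities of $h_F$.
The most useful special cases are the following.

\begin{cor}\label{main-cor}
Let $X$ be a compact K\"ahler manifold, $E$ a Nakano semi-positive vector
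bundle, and $(F,h_F)$ a line bundle with a singular metric of
semi-positive curvature. Let $0\neq s\in H^0(X,L)$. Suppose that $h_F$
has analytic singularities, or that $L$ has a singular metric with
semi-positive curvature and zero Lelong numbers. Then \eqref{seq} is
exact. In particular, the kernel of $\times s$ depends only on $c_1(L)$,
and $\times s$ is injective if and only if $c_1(L)$ annihilates
$H^{q-1}(X,\Omega_X^{n-1}\otimes\G)$.
\end{cor}

If the ideal in the target is made smaller, we can compute the kernel
without any of (a), (b), (c). Let $h_D$ be the singular metric on $L$
with $|s|_{h_D}=1$. Fix a K\"ahler form on $X$ and a smooth metric on $L$.
Let $\Ha$ be the space of $E\otimes F$-valued harmonic $(n,q)$-forms for
the singular metric $h_Eh_F$ (see \ref{cohom}).

\begin{thm}\label{general}
Let $X$, $E$, $F$, $s$ be as in Theorem {\em\ref{main}}, with none of
{\em(a)}, {\em(b)}, {\em(c)} assumed. For $q\geq1$, the space
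$$
\mathcal K^q(L):=\{\,[\ii\Theta(L)\Lambda u]\mid u\in\Ha\,\}
\subset H^q(X,K_X\otimes\G)
$$
depends on $L$ only through $c_1(L)$ and lies in the image of
$c_1(L)\cup$. It is the kernel of
$$
\times s:H^q(X,K_X\otimes\G)\to
H^q(X,K_X\otimes E\otimes F\otimes L\otimes\J(h_Fh_D^{1-\delta}))
$$
for every $\delta\in(0,1)$ with $\J(h_Fh_D^{\delta})=\J(h_F)$, and so for
every sufficiently small $\delta>0$.
\end{thm}

For a semi-ample $F$, Koll\'ar's theorem applies to the divisors which do
not dominate the base of the fibration defined by $F$. This condition can
be expressed by an intersection number. In that form it remains
sufficient when there is no fibration.

\begin{cor}\label{vertical-cor}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, $E$ a
Nakano semi-positive vector bundle, and $F$ a semi-positive line bundle
of numerical dimension $\nu<n$. If $D$ is an effective divisor with
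$c_1(F)^\nu\cdot D\cdot\{\omega\}^{n-\nu-1}=0$, then
$$
H^q(X,K_X\otimes E\otimes F)\to
H^q(X,K_X\otimes E\otimes F\otimes\mathcal O_X(D))
$$
is injective for all $q$.
\end{cor}

Theorem \ref{fuj} has been extended in several directions. Metrics with
arbitrary singularities were treated by Matsumura \cite{mat1},
Gongyo--Matsumura \cite{gm} and Fujino--Matsumura \cite{fm}. Zhou--Zhu
\cite[Theorem 2.1]{zz} unified these results on holomorphically convex
K\"ahler manifolds, and Watanabe \cite[Theorem 1.6]{wat} allowed singular
metrics on vector bundles. Log canonical versions are due to
Cao--P\u aun \cite{cp}, Chan--Choi--Matsumura \cite{ccm} and
Qing--Sun--Zhou \cite{qsz}. Each of these theorems keeps a form of (iv)
with $\varepsilon>0$ and gives a sufficient condition for injectivity.
It is this hypothesis that we remove. We do not consider non-compact
manifolds, log canonical boundaries or singular metrics of higher rank.

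Some cases of \eqref{seq} are classical. When $E$ and $F$ are trivial, the
kernel can be found by Hodge theory; see Ramanujam \cite{ram} for
$q=n-1$, and compare \cite[\S8.2]{del}. When $L$ is ample, exactness
follows from Nadel's vanishing theorem and the hard Lefschetz theorem of
Demailly--Peternell--Schneider \cite{dps}. When $h_F$ is smooth and $D$
is reduced with simple normal crossings, the relation between the kernel
and the residues of harmonic forms along $D$ underlies \cite{mat2} and
\cite{ccm}. In Theorem \ref{main} the divisor may be non-reduced and
arbitrarily singular, and it may lie in the polar set of $h_F$.

\begin{say}[Idea of the proof]
Enoki and Fujino show that $su$ is harmonic whenever $u$ is. This fails
without (iv). We study instead the hermitian form
$\lla\ii\Theta(L)\Lambda u,u\rra$ on $\Ha$. It is semi-positive because
$L$ has a section, and $\mathcal K^q(L)$ is the orthogonal complement of
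its null space. If $u$ is a null vector, then the holomorphic form
$v=*u$ is tangent to $D$, in the sense that $(ds/s)\wedge v$ is square
integrable. The inner product of $u$ with a class killed by $s$ is a
limit of integrals over shells around $D$. We use the tangency to show
that this limit is zero.
\end{say}

\begin{say}[What remains open]
One would like \eqref{seq} to be exact under (ii) and (iii) alone. We
have neither a proof nor a counterexample in that generality. By
Theorem \ref{general}, it would be enough to know that the kernel does
not grow when $\J(h_Fh_D^{1-\delta})$ is enlarged to $\J(h_F)$.
Conditions (a), (b), (c) are used for exactness only to control the limit
just mentioned. Condition (iii) cannot be weakened to nefness
(Example \ref{atiyah}).
\end{say}

Section \ref{sec2} contains definitions, the results that we quote, and a
Bochner inequality for singular metrics. Theorems \ref{main} and
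\ref{general} are proved in Section \ref{sec3}. In Section \ref{sec4} we
compare the kernels of different sections, compute their dimensions for
smooth metrics, and prove Corollary \ref{vertical-cor}.

\section{Preliminaries}\label{sec2}

Our general reference is \cite{dem-book}. Manifolds are connected, and
quasi-psh functions are not identically $-\infty$. We fix a K\"ahler form
$\omega$ on $X$ and put $\omega_k=\omega^k/k!$ and $dV=\omega_n$. Norms of
$E\otimes F$-valued forms refer to $\omega$ and $h=h_Eh_F$ unless we say
otherwise.

\begin{say}[Singular metrics and multiplier ideal sheaves]
We write a singular metric on a line bundle locally as
$|\cdot|^2e^{-\varphi}$ and call $\varphi$ its weight. All weights will be
quasi-psh; for $h_F$ this is (ii). The coherent ideal $\J(\varphi)$
consists of the germs $f$ for which $|f|^2e^{-\varphi}$ is locally
integrable. If $h_F$ and $g$ have weights $\varphi$ and $\phi$, then
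$\J(h_Fg^c)=\J(\varphi+c\phi)$.

By (ii), $\ii\Theta(F)$ has measure coefficients and its singular part is
semi-positive. We say that
$\ii\Theta(E\otimes F)\geq_{\Nak}\xId_E\otimes\gamma$ holds {\em almost
everywhere} if it does so after $\Theta(F)$ is replaced by its absolutely
continuous part. It then also holds as an inequality between hermitian
matrices of measures.
\end{say}

\begin{thm}[Strong openness, \cite{gz}]\label{open}
If $\varphi$ and $\phi$ are quasi-psh near $x$, then
$\J(\varphi+\delta\phi)_x=\J(\varphi)_x$ for small $\delta>0$. If the
Lelong number of $\phi$ at $x$ is zero, this holds for all $\delta>0$.
\end{thm}

Guan and Zhou prove the first assertion for $\phi=\varphi$. The statement
above follows from that case by H\"older's inequality and Skoda's
integrability theorem. It implies that $|f|^2|\phi|e^{-\varphi}$ is
integrable near $x$ for every $f\in\J(\varphi)_x$.

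\begin{thm}[{\cite[Th\'eor\`eme 9.1]{dem-est}}]\label{reg}
Let $\alpha$ be a smooth real $(1,1)$-form and $\phi$ a quasi-psh function
on $X$ with $\alpha+\ddb\phi\geq0$. There are smooth functions $\phi_k$
decreasing to $\phi$, and uniformly bounded continuous functions
$\lambda_k\geq0$ tending to $0$ almost everywhere, such that
$\alpha+\ddb\phi_k\geq-\lambda_k\omega$.
\end{thm}

\begin{defn}\label{toroidal}
A metric has {\em analytic singularities} near $x$ if its weight there is
the sum of a smooth function and of finitely many functions
$c\log\sum_j|f_j|^2$, with $c\geq0$ and finitely many holomorphic $f_j$.

Let $g$ be a singular metric on $L$. The triple $(h_F,g,s)$ is
{\em toroidal} at $x$ if there is a projective bimeromorphic morphism
$\pi:\widetilde U\to U$, from a manifold onto a neighborhood of $x$, with
the following property. Every point of $\pi^{-1}(x)$ is the center of
coordinates $z$ in which, for suitable trivializations, $\pi^*s$ is a
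monomial, and the weights of $\pi^*h_F$ and $\pi^*g$ are each the sum of a
smooth function and a function of $(|z_1|,\dots,|z_n|)$.
\end{defn}

If $h_F$ has analytic singularities near $x$, then $(h_F,h_D,s)$ is
toroidal at $x$ by Hironaka's theorem. So (a) is a special case of (c).
Toroidal weights need not have analytic singularities; an example is
$-\log(-\log|z_1|^2)$.

\begin{say}[Cohomology and harmonic forms]\label{cohom}
Let $\mathcal A^{r,q}(\G)$ be the sheaf of $E\otimes F$-valued
$(r,q)$-forms which are locally finite sums $\sum f_j\eta_j$, with
$f_j\in\J(h_F)$ and $\eta_j$ smooth. Smooth functions are flat over
holomorphic functions \cite[Chapter VI]{mal}, so
$(\mathcal A^{r,\bullet}(\G),\db)$ is a fine resolution of
$\Omega^r_X\otimes\G$. The cup product with $c_1(L)$ is the wedge product
with $\frac{\ii}{2\pi}\Theta(L)$, for any smooth metric on $L$.

By H\"ormander's estimate, the $(n,q)$-forms $u$ with $u$ and $\db u$
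locally square integrable form a second fine resolution of
$K_X\otimes\G$, which contains the first (see the proof of Nadel's theorem
in \cite[\S5]{dem-ictp}). This uses only that the weight is quasi-psh.

The operator $\db$, taken in the sense of distributions, is closed on the
space of square integrable forms on $X$. It is densely defined because $h$
is locally integrable outside the zero set of $\J(h_F)$. Let $\db^*$ be its
Hilbert space adjoint. Since $\xIm\db$ has finite codimension in
$\Ker\db$, it is closed. Therefore
$$
H^q(X,K_X\otimes\G)\simeq\Ha:=\Ker\db\cap\Ker\db^*,
$$
and we identify these two spaces.
\end{say}

\begin{say}[Pointwise formulas]
Let $1\leq q\leq n$ and $p=n-q$. Every $(n,q)$-form is uniquely written as
$u=\omega_q\wedge v$ with $v$ of type $(p,0)$. Throughout, $u$ and $v$ are
related in this way. Up to a constant of modulus one, $v$ is $*u$. We have
$|u|=|v|$ and $\Lambda u=\omega_{q-1}\wedge v$, where $\Lambda$ is the
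adjoint of $\omega\wedge\cdot$. For a real $(1,1)$-form $\gamma$, the
operator $u\mapsto\gamma\Lambda u:=\gamma\wedge\Lambda u$ is hermitian. It
is semi-positive if $\gamma$ is, and $\omega\Lambda u=qu$.

Let $\{\,,\}$ be the sesquilinear pairing given by $h$ and the wedge
product. For an $(n,q)$-form $u'$, an $(n,q-1)$-form $w$ and a scalar
$(1,0)$-form $e$, computation in an orthonormal frame gives
\begin{gather}
\langle u',u\rangle\,dV=(\ii)^{p^2}\{u',v\},\qquad
\langle\ii e\wedge\bar e\wedge\Lambda u,u\rangle=|e\wedge v|^2,
\label{pt1}\\
\langle\bar e\wedge w,u\rangle\,dV=\pm(\ii)^{p^2}\{w,e\wedge v\},\qquad
|\langle\bar e\wedge w,u\rangle|\leq|w|\,|e\wedge v|.\label{pt2}
\end{gather}
For a smooth metric and a compactly supported $u$, Nakano's identity reads
\begin{equation}\label{nakano}
\|\db u\|^2+\|\db^*u\|^2=\|\db v\|^2+\lla\ii\Theta\Lambda u,u\rra.
\end{equation}
By Friedrichs' lemma, it holds as soon as $u$ and the distributions $\db u$
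and $\db^*u$ are square integrable.
\end{say}

The holomorphy of $*u$ is the heart of the hard Lefschetz theorem for
semi-positive bundles. See Takegoshi \cite{take}, and for singular metrics
\cite{dps}, \cite{wu}, \cite{wat} and the theorem of Qing--Zhou recalled in
\cite[Theorem 1.7]{qsz}. We also need the curvature term, for the joint
condition on $E\otimes F$, so we give a proof.

\begin{prop}[Bochner inequality]\label{bochner}
Let $\gamma$ be a smooth real $(1,1)$-form with
$\ii\Theta(E\otimes F)\geq_{\Nak}\xId_E\otimes\gamma$ almost everywhere.
Then
$$
\|\db v\|^2+\lla\gamma\Lambda u,u\rra\leq0\qquad\text{for }u\in\Ha.
$$
In particular, {\em(iii)} implies $v\in H^0(X,\Omega_X^p\otimes\G)$.
\end{prop}

\begin{proof}
{\em Step 1.} Let $B$ be a small coordinate ball, and let $\varphi$ be a
weight of $h_F$ near $\overline B$ with $\varphi+C|z|^2$ psh. Convolve this
function with the standard kernels and subtract $C|z|^2$. We get smooth
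functions $\varphi_k$ decreasing to $\varphi$. Put
$h_k=h_Ee^{-\varphi_k}$. Write the curvature hypothesis in a smooth
$h_E$-unitary frame and convolve it. The coefficients of $\Theta(E)$ and of
$\gamma$ are continuous, so on $B$ we obtain
$$
\ii\Theta_{h_k}\geq_{\Nak}\xId_E\otimes(\gamma-\varepsilon_k\omega),
\qquad\varepsilon_k\to0.
$$
The $L^2$ norms $\|\cdot\|_k$ on $B$ defined by the $h_k$ are equivalent
to one another and increase to $\|\cdot\|$.

{\em Step 2.} Let $u\in\Dom\db\cap\Dom\db^*$, and suppose that $u$ and
$f=\db^*u$ vanish outside a compact set $K\subset B$. We show that
\begin{equation}\label{local}
\|\db v\|^2+\lla\gamma\Lambda u,u\rra\leq\|\db u\|^2+\|f\|^2.
\end{equation}
Fix a real $\theta\in C_c^\infty(B)$ equal to $1$ near $K$. Let $\Gamma$ be
the space of pairs $(w,\db w)$ on $B$, with $w$ of type $(n,q-1)$, which
have finite norm $\|\cdot\|_1$. It is closed for every $\|\cdot\|_k$. Put
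$\xi=(-f,u)$. If $(w,\db w)\in\Gamma$ has finite $h$-norm, then
$\theta w\in\Dom\db$, and so $(w,\db w)$ is $h$-orthogonal to $\xi$.

Let $\eta_k$ be the $h_k$-orthogonal projection of $\xi$ to $\Gamma$. Then
\begin{equation}\label{pyth}
\|\xi-\eta_k\|_k^2+\|\eta_k\|_k^2=\|\xi\|_k^2\leq\|\xi\|^2.
\end{equation}
Pass to a subsequence along which $\eta_k$ converges weakly to some
$\eta\in\Gamma$. For each $j$ we have
$\|\xi-\eta\|_j\leq\liminf_k\|\xi-\eta_k\|_k$. Letting $j\to\infty$, we see
that $\eta$ has finite $h$-norm and that
$$
\|\xi\|^2+\|\eta\|^2=\|\xi-\eta\|^2\leq\liminf_k\|\xi-\eta_k\|_k^2.
$$
Now \eqref{pyth} gives $\|\eta_k\|_k\to0$.

Write $\xi-\eta_k=(-f_k,u_k)$. Then $\|u_k-u\|_k\to0$,
$\|f_k-f\|_k\to0$ and $\db u_k=\db u$. Orthogonality to $\Gamma$ implies
$\db^*_ku_k=f_k$, where $\db_k^*$ is the formal adjoint for $h_k$. Since
$u=0$ on $\Supp d\theta$, the three norms
$$
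\|\theta u_k-u\|_k,\qquad\|\db(\theta u_k)-\db u\|_k,\qquad
\|\db_k^*(\theta u_k)-f\|_k
$$
tend to zero. Apply \eqref{nakano} to $h_k$ and
$\theta u_k=\omega_q\wedge\theta v_k$. By Step 1 and dominated convergence,
$$
\limsup_k\|\db(\theta v_k)\|_k^2+\lla\gamma\Lambda u,u\rra
\leq\|\db u\|^2+\|f\|^2.
$$
Hence $\db(\theta v_k)$ converges weakly to $\db v$ for each
$\|\cdot\|_j$. As before, this gives
$\|\db v\|\leq\liminf_k\|\db(\theta v_k)\|_k$, and \eqref{local} follows.

{\em Step 3.} Let $u\in\Ha$. Choose finitely many smooth real functions
$\theta_i$, each supported in a ball as above, with $\sum\theta_i^2=1$. We
have $\db(\theta_iu)=\db\theta_i\wedge u$ and
$\db^*(\theta_iu)=-(\db\theta_i\wedge\cdot)^*u$. So
$$
|\db(\theta_iu)|^2+|\db^*(\theta_iu)|^2=|\db\theta_i|^2|u|^2.
$$
By \eqref{local}, each $\db(\theta_iv)$ is square integrable, and hence so
is $\db v$. Since $\sum\theta_i\db\theta_i=0$ and $v$ has type $(p,0)$,
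$$
\sum_i|\db(\theta_iv)|^2=|\db v|^2+\sum_i|\db\theta_i|^2|v|^2.
$$
Add up the inequalities \eqref{local} for the forms $\theta_iu$. The terms
containing $\db\theta_i$ cancel, and the required inequality remains. The
last assertion is the case $\gamma=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec3}

Throughout this section (ii) and (iii) are assumed. We may suppose that
$1\leq q\leq n$, the other cases being trivial. We begin with two lemmas
which are needed only at toroidal points.

The pull-back of a square integrable holomorphic form of degree less than
$n$ by a modification need not be square integrable for a singular metric.
Closedness of the associated current prevents this.

\begin{lem}\label{pull}
Let $U\subset X$ be open, and let $\pi:\widetilde U\to U$ be a projective
bimeromorphic morphism from a manifold. Let
$\eta\in H^0(U,\Omega^r_X\otimes\G)$. Suppose that the current
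$T=(\ii)^{r^2}\{\eta,\eta\}$ is closed outside a nowhere dense analytic
set $Z$. Then $\pi^*\eta$ is locally square integrable for $\pi^*h$ and
any smooth metric on $\widetilde U$.
\end{lem}

\begin{proof}
We may assume that $U$ is a ball with coordinates $x$, and that
$\widetilde U\subset U\times\mathbb P^N$ is the graph of a meromorphic map
$[f_0:\dots:f_N]$ with $f_j$ holomorphic on $U$. Enlarge $Z$ so that it
contains the common zeros of the $f_j$. Put
$$
\Phi=\log\sum|f_j|^2,\qquad\beta=\ddb|x|^2,\qquad
\widetilde\beta=\beta+\ddb\Phi.
$$
The form $\widetilde\beta$ on $U\setminus Z$ extends to a K\"ahler form on
$\widetilde U$. Let $d=n-r$. For $0\leq k\leq d$, consider the measure on
$U\setminus Z$ given by
$$
\mu_k=T\wedge\widetilde\beta^k\wedge\beta^{d-k}
=k!\,(d-k)!\sum_{|I|=d-k}
|\pi^*(\eta\wedge dx_I)|^2_{\widetilde\beta,\pi^*h}\,dV_{\widetilde\beta}.
$$
We prove by induction that $\mu_k$ has finite mass on each compact subset
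of $U$. For $k=0$ this is the hypothesis, and for $k=d$ it is the lemma.

Suppose that it holds for some $k<d$. By the second expression for $\mu_k$
and Theorem \ref{open} on $\widetilde U$, the function $|\Phi|$ is
$\mu_k$-integrable on compact subsets of $U$. The current
$S=T\wedge\widetilde\beta^k\wedge\beta^{d-k-1}$ on $U\setminus Z$ is closed
and positive of bidimension $(1,1)$, and $S\wedge\beta=\mu_k$. By the
Skoda--El Mir theorem \cite[Chapter III, \S2]{dem-book}, a closed positive
current with locally finite mass near an analytic set stays closed when it
is extended by zero. So $S$ is closed on $U$.

Let $0\leq\theta\in C_c^\infty(U)$, and put
$\Phi_\epsilon=\log(\sum|f_j|^2+\epsilon)$ for $0<\epsilon<1$. Then
$$
\int\theta\,S\wedge\ddb\Phi_\epsilon
=\int\Phi_\epsilon\,S\wedge\ddb\theta
\leq C\int_{\Supp\theta}(1+|\Phi|)\,\mu_k<\infty,
$$
with $C$ independent of $\epsilon$. The integrand on the left is
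nonnegative, so Fatou's lemma gives
$\int_{U\setminus Z}\theta\,S\wedge\ddb\Phi<\infty$. Since
$\mu_{k+1}=\mu_k+S\wedge\ddb\Phi$ on $U\setminus Z$, the induction is
complete.
\end{proof}

The second lemma is the estimate behind the existence of principal values
(cf.~\cite{hl}).

\begin{lem}\label{fourier}
Let $k\in\mathbb Z_{\geq0}^n$, and let $d\zeta$ be the Haar measure of
$(S^1)^n$. For $f\in C_c^\infty(\mathbb C^n)$ and $r\in\mathbb R_{>0}^n$,
$$
\Big|\int_{(S^1)^n}f(r_1\zeta_1,\dots,r_n\zeta_n)\,\zeta^{-k}\,d\zeta\Big|
\leq C_k\|f\|_{C^{|k|}}\,r^k.
$$
\end{lem}

\begin{proof}
Let $P_jf$ be the Taylor polynomial of $f$ of degree less than $k_j$ in
$z_j,\bar z_j$ at $z_j=0$, with $P_j=0$ if $k_j=0$. Integration in
$\zeta_j$ shows that the integral vanishes on the image of $P_j$. So we may
replace $f$ by $\prod_j(1-P_j)f$. Taylor's formula with integral remainder,
applied in each variable, bounds this function by
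$C_k\|f\|_{C^{|k|}}|z^k|$.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{main}}]
The first three claims do not use (a), (b) or (c). For $u\in\Ha$,
Proposition \ref{bochner} shows that $\Lambda u=\omega_{q-1}\wedge v$ is a
$\db$-closed section of $\mathcal A^{n-1,q-1}(\G)$. For a smooth closed
real $(1,1)$-form $\alpha$, define a hermitian form on $\Ha$ by
$$
Q_\alpha(u,u')=\lla\alpha\Lambda u,u'\rra,\qquad
Q_\alpha(u)=Q_\alpha(u,u).
$$

\begin{claim}\label{c1}
The form $Q_\alpha$ depends only on the cohomology class of $\alpha$. It is
semi-positive if this class is pseudo-effective.
\end{claim}

\begin{proof}[Proof of Claim]
For a smooth function $f$, the form
$\ddb f\wedge\Lambda u=-\db(\ii\partial f\wedge\Lambda u)$ lies in
$\xIm\db$, so it is orthogonal to $\Ha$. The first assertion follows by the
$\partial\db$-lemma. If the class is pseudo-effective, Theorem \ref{reg}
gives $Q_\alpha(u)\geq-q\int\lambda_k|u|^2dV$ for all $k$. The right hand
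side tends to zero by dominated convergence.
\end{proof}

Write $Q_L=Q_{\ii\Theta(L)}$. It is semi-positive because $L$ has a nonzero
section. Let $N_L=\{u\in\Ha\mid Q_L(u)=0\}$ be its null space.

\begin{claim}\label{c2}
We have $N_L^\perp=\mathcal K^q(L)\subset\xIm(c_1(L)\cup)\subset
\Ker(\times s)$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $Au$ be the harmonic representative of $\ii\Theta(L)\Lambda u$. Then
$\lla Au,u'\rra=Q_L(u,u')$. So $A$ is self-adjoint with kernel $N_L$, and
its image $\mathcal K^q(L)$ is $N_L^\perp$. The first inclusion holds
because $\Lambda u$ defines a class in
$H^{q-1}(X,\Omega_X^{n-1}\otimes\G)$. Let $\nabla'$ denote the $(1,0)$-part
of the Chern connection. For a $\db$-closed section $\eta$ of
$\mathcal A^{n-1,q-1}(\G)$, we have
\begin{equation}\label{exact}
s\,\Theta(L)\wedge\eta=\db(\nabla's\wedge\eta).
\end{equation}
This gives the second inclusion.
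\end{proof}

It remains to show that $\Ker(\times s)$ is orthogonal to $N_L$. Fix a
smooth nondecreasing function $\chi$ on $\mathbb R$, equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$. Given a smooth metric $h_L$ on
$L$ and $u\in\Ha$, put
$$
\psi=\log|s|^2_{h_L},\qquad
\kappa=\langle\ii\Theta(L)\Lambda u,u\rangle.
$$
For $t\in\mathbb R$, the function $f=\int_{-\infty}^{\psi+t}\chi(y)\,dy$ is
smooth on $X$ and vanishes near $D$. It satisfies
$$
\ddb f=\chi'(\psi+t)\ii\partial\psi\wedge\db\psi-\chi(\psi+t)\ii\Theta(L).
$$
By Claim \ref{c1} and \eqref{pt1}, we get the basic identity
\begin{equation}\label{basic}
\int_X\chi'(\psi+t)\,|\partial\psi\wedge v|^2\,dV
=\int_X\chi(\psi+t)\,\kappa\,dV.
\end{equation}
If $u\in N_L$, then $\int\kappa\,dV=0$, and the identity becomes
\begin{equation}\label{basic2}
\int_X\chi'(\psi+t)\,|\partial\psi\wedge v|^2\,dV
=-\int_X(1-\chi(\psi+t))\,\kappa\,dV.
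\end{equation}
From now on $h_L$ is fixed and scaled so that $\psi\leq0$. In case (b) we
take it to be a constant multiple of the metric given there.

\begin{claim}\label{c3}
Let $u\in N_L$, and trivialize $L$ on an open set $U$. Then
$v_1=(ds/s)\wedge v$ extends to a section of $\Omega^{p+1}_X\otimes\G$ on
$U$. Both $v$ and $v_1$ satisfy the hypothesis of Lemma {\em\ref{pull}}.
\end{claim}

\begin{proof}[Proof of Claim]
Since $\psi\leq0$, outside $D$ we have
$$
\int_0^\infty\chi'(\psi+t)\,dt=1,\qquad
\int_0^\infty(1-\chi(\psi+t))\,dt\leq1-\psi.
$$
Integrate \eqref{basic2} over $t\geq0$ and use Theorem \ref{open}. This
gives
$$
\|\partial\psi\wedge v\|^2\leq C\int_X(1-\psi)|v|^2dV<\infty.
$$
The form $\partial\psi-ds/s$ is smooth on $U$. So $v_1$ is holomorphic on
$U\setminus D$ and locally square integrable on $U$. Therefore it extends
holomorphically, with coefficients in $\J(h_F)$.

Put $T=(\ii)^{p^2}\{v,v\}$. For a smooth scalar $(q,q-1)$-form $\eta$ on
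$X$, formula \eqref{pt1} gives
$\int\db\eta\wedge T=\lla\db(\eta\wedge v),u\rra=0$. Since $T$ is real, it
is closed. The current attached to $v_1$ is
$|s|^{-2}\ii\,ds\wedge d\bar s\wedge T$, which is closed outside $D$.
\end{proof}

Fix $u\in N_L$ and a class in $\Ker(\times s)$. Represent the class by a
section $a$ of $\mathcal A^{n,q}(\G)$, and write $sa=\db b$ with $b$ a
section of $\mathcal A^{n,q-1}(\G\otimes L)$. We must prove that
$\lla a,u\rra=0$.

Let $\sigma$ be a bounded measurable real function such that $\sigma u$ is
orthogonal to $\xIm\db$; the constant $1$ is an example. The form
$\chi(\psi+t)\,b/s$ belongs to $\Dom\db$. Pair its image under $\db$ with
$\sigma u$ and let $t\to\infty$. We obtain
\begin{equation}\label{flux}
\begin{gathered}
\lla a,\sigma u\rra=-\lim_{t\to\infty}I_\sigma(t),\quad\text{where}\\
I_\sigma(t)=\int_X\sigma\,\chi'(\psi+t)\,
\langle\db\psi\wedge b/s,\,u\rangle\,dV.
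\end{gathered}
\end{equation}

{\em Case} (b). Let $\theta$ be a smooth function with $0\leq\theta\leq1$.
A convex combination of (iii) and (iv) shows that
Proposition \ref{bochner} applies to
$\gamma=\varepsilon\theta\ii\Theta(L)$. Thus
$\varepsilon\int\theta\kappa\,dV\leq0$ for all such $\theta$, and so
$\varepsilon\kappa\leq0$ almost everywhere. This argument applies to every
harmonic form. If $\varepsilon>0$, it gives $Q_L\leq0$ and hence $N_L=\Ha$.

For either sign of $\varepsilon$, our form $u\in N_L$ has $\kappa=0$ almost
everywhere, since $\kappa$ has constant sign and integral zero. Then
\eqref{basic} gives $\partial\psi\wedge v=0$, and \eqref{pt2} gives
$I_1(t)=0$. Therefore $\Ker(\times s)=N_L^\perp$. By Claim \ref{c2}, the
sequence is exact, and its first map is zero when $\varepsilon>0$.

{\em Cases} (a) {\em and} (c). Since (a) implies (c), we assume (c). Write
$g=h_Le^{-\phi}$.

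\begin{claim}\label{c4}
Let $\tau\in\mathbb R$ and $\sigma=\chi(\psi-\phi+\tau)$. Then $\sigma u$
is orthogonal to $\xIm\db$.
\end{claim}

\begin{proof}[Proof of Claim]
Take $\phi_k$ and $\lambda_k$ as in Theorem \ref{reg}, with
$\alpha=\ii\Theta(L)$, and put $\psi_k=\psi-\phi_k$. Formula
\eqref{basic2} for the smooth metric $h_Le^{-\phi_k}$ gives
$$
\int_X\chi'(\psi_k+\tau)|\partial\psi_k\wedge v|^2dV
\leq q\int_X\lambda_k|u|^2dV\longrightarrow0.
$$
The function $\chi(\psi_k+\tau)$ is smooth on $X$. So for $w\in\Dom\db$ of
type $(n,q-1)$,
$$
\lla\chi(\psi_k+\tau)\db w,u\rra
+\lla\chi'(\psi_k+\tau)\db\psi_k\wedge w,u\rra=0.
$$
The second term tends to zero by \eqref{pt2} and the Cauchy--Schwarz
inequality. The first term tends to $\lla\db w,\sigma u\rra$.
\end{proof}

As $\tau\to\infty$, the function $\sigma$ tends to $1$ almost everywhere.
By \eqref{flux}, it is enough to fix $\tau$ and to show that
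$I_\sigma(t)\to0$. Using a partition of unity, we may multiply the
integrand by a smooth function supported in a small neighborhood of a
point $x$. If $x\notin D$, the integrand is then zero for large $t$. So let
$x\in D$.

Suppose first that $\J(h_Fg^{1/2})_x=\J(h_F)_x$. Where $\sigma\neq0$, we
have $|s|_{h_L}^{-1}\leq e^{\tau/2}e^{-\phi/2}$. By \eqref{pt2}, the
integrand is bounded by
$$
C\chi'(\psi+t)\cdot|b|e^{-\phi/4}\cdot|\partial\psi\wedge v|e^{-\phi/4}.
$$
Both $b$ and, by Claim \ref{c3}, $\partial\psi\wedge v$ are sums of smooth
forms multiplied by elements of $\J(h_F)_x$. Hence the last two factors are
square integrable near $x$, and dominated convergence applies.

Suppose next that $(h_F,g,s)$ is toroidal at $x$, with modification $\pi$.
By \eqref{pt2}, the integrand of $I_\sigma(t)$ is a constant multiple of the
$(n,n)$-form
$$
\sigma\,\chi'(\psi+t)\,\{b/s,\,\partial\psi\wedge v\}.
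$$
We pull it back by $\pi$. After a second partition of unity, we may work on
a small polydisc $\Delta$ with coordinates as in
Definition \ref{toroidal}. Put $r=(|z_1|,\dots,|z_n|)$, and let $\varphi$
be the weight of $\pi^*h_F$. On $\Delta$ we have
\begin{gather*}
\pi^*s=z^m,\qquad\psi\circ\pi=\log r^{2m}+\psi',\\
\phi\circ\pi=\phi_0(r)+\phi',\qquad\varphi=\varphi_0(r)+\varphi',
\end{gather*}
where $\psi'$, $\phi'$, $\varphi'$ are smooth functions.

By Claim \ref{c3} and Lemma \ref{pull}, the coefficients of $\pi^*v$ and
$\pi^*v_1$ are holomorphic functions in $L^2(\Delta,e^{-\varphi_0})$. By
Parseval's formula on tori, every monomial in their Taylor series lies in
the same space. The exponents which occur have finitely many minimal
elements. Therefore
$$
\pi^*(\partial\psi\wedge v)=\sum_lz^l\eta_l,
$$
where the sum is finite, each $\eta_l$ is smooth, and each
$|z^l|^2e^{-\varphi_0}$ is integrable on $\Delta$.

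The form $\pi^*b$ is smooth. It is also square integrable, because $b$ is
locally a sum of products of square integrable holomorphic $n$-forms and
smooth $(0,q-1)$-forms. Thus our integral is a finite sum of absolutely
convergent integrals
\begin{equation}\label{term}
\int_\Delta f_{A(r),B(r)}(z)\,\bar z^{\,l}z^{-m}e^{-\varphi_0(r)}\,
d\lambda(z).
\end{equation}
Here $d\lambda$ is the Lebesgue measure,
$$
A(r)=\log r^{2m}-\phi_0(r)+\tau,\qquad B(r)=\log r^{2m}+t,
$$
and for real numbers $A$, $B$ we put
$$
f_{A,B}=\chi(A+\psi'-\phi')\,\chi'(B+\psi')\,f,
$$
with a function $f\in C_c^\infty(\Delta)$ which does not depend on $t$.

Every derivative of $f_{A,B}$ is bounded independently of $A$ and $B$.
Moreover $f_{A,B}=0$ unless $|B|\leq C_0$, for a constant $C_0$. Integrate
\eqref{term} first over the torus of polyradius $r$. On it $A(r)$ and
$B(r)$ are constant, and $\bar z^{\,l}z^{-m}=r^{l-m}\zeta^{-(l+m)}$.
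Lemma \ref{fourier} with $k=l+m$ bounds the absolute value of \eqref{term}
by
$$
C\int_{\Delta\cap\{|\log r^{2m}+t|\leq C_0\}}
|z^l|^2e^{-\varphi_0}\,d\lambda.
$$
This tends to zero as $t\to\infty$, by dominated convergence. Hence
$\lla a,u\rra=0$. So $\Ker(\times s)=N_L^\perp$, and Claim \ref{c2} shows
that \eqref{seq} is exact.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{general}}]
The first assertion follows from Claims \ref{c1} and \ref{c2}. The
condition on $\delta$ holds for small $\delta$ by Theorem \ref{open},
coherence and compactness. We give $E\otimes F\otimes L$ the metric
$h'=hh_Le^{-(1-\delta)\psi}$, whose multiplier ideal sheaf is
$\J(h_Fh_D^{1-\delta})$.

Let $u\in\Ha$. The right hand side of \eqref{basic} is bounded in $t$.
Multiply \eqref{basic} by $e^{-\delta t}$ and integrate over $t\geq0$. Since
$\nabla's=s\,\partial\psi$, we obtain
$$
\|\nabla's\wedge v\|^2_{h'}
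=\int_Xe^{\delta\psi}|\partial\psi\wedge v|^2dV<\infty.
$$
By \eqref{exact} with $\eta=\Lambda u$, the form $s\,\Theta(L)\Lambda u$ is
exact in the $L^2$ complex of $h'$. So $\mathcal K^q(L)$ lies in the kernel.

Conversely, represent a class in the kernel by a section $a$ of
$\mathcal A^{n,q}(\G)$. Then $sa=\db b$ with $\|b\|_{h'}<\infty$. For
$u\in N_L$, formula \eqref{flux} holds with $\sigma=1$, and the integrand of
$I_1(t)$ is bounded by
$$
\chi'(\psi+t)\cdot|b|_{h'}\cdot|\partial\psi\wedge v|\,e^{-\delta\psi/2}.
$$
The last factor is square integrable by Claim \ref{c3} and the equality
$\J(h_Fh_D^\delta)=\J(h_F)$. Hence $I_1(t)\to0$, and the class lies in
$N_L^\perp=\mathcal K^q(L)$.
\end{proof}

\begin{proof}[Proof of Corollary {\em\ref{main-cor}}]
Conditions (ii) and (iii) clearly hold. The first alternative is (a). The
second implies (c) by Theorem \ref{open}.
\end{proof}

\section{Applications: numerical injectivity theorems}\label{sec4}

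We keep the notation of Section \ref{sec3} and assume (ii) and (iii). We
have shown that $N_L^\perp\subset\Ker(\times s)$ always holds, with equality
under (a), (b) or (c). This lets us compare different sections.

\begin{prop}[Comparison of kernels]\label{compare}
Let $s$ and $s'$ be nonzero sections of line bundles $L$ and $L'$.
\begin{itemize}
\item[(1)] Suppose that $s$ satisfies {\em(a)}, {\em(b)} or {\em(c)}, and
that $c_1(L')-\epsilon c_1(L)$ is pseudo-effective for some $\epsilon>0$.
Then $\Ker(\times s)\subset\Ker(\times s')$.
\item[(2)] If $h_F$ has analytic singularities, then
$$\Ker(\times ss')=\Ker(\times s)+\Ker(\times s').$$
In particular, $\Ker(\times s)$ depends only on the support of $D$.
\end{itemize}
\end{prop}

\begin{proof}
In (1), Claim \ref{c1} gives $Q_{L'}\geq\epsilon Q_L\geq0$. So
$N_{L'}\subset N_L$, and
$\Ker(\times s)=N_L^\perp\subset N_{L'}^\perp\subset\Ker(\times s')$. In
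(2), the equality $Q_{L\otimes L'}=Q_L+Q_{L'}$ gives
$N_{L\otimes L'}=N_L\cap N_{L'}$. Take orthogonal complements.
\end{proof}

For smooth metrics, the dimension of the kernel can be read off from the
restriction of parallel forms to the divisor.

\begin{prop}[Ramanujam type theorem]\label{rank}
Let $E$ be a Nakano semi-positive vector bundle on a compact K\"ahler
manifold $X$, let $D$ be an effective divisor, and let $1\leq q\leq n$. Let
$P$ be the space of $E$-valued holomorphic $(n-q)$-forms $v$ with
$\nabla'v=0$. Then the dimension of the kernel of
$$
H^q(X,K_X\otimes E)\to H^q(X,K_X\otimes E\otimes\mathcal O_X(D))
$$
is the rank of the map which sends $v\in P$ to its pull-back to the smooth
locus of $\Supp D$.
\end{prop}

\begin{proof}
We have $\db^*=-*\nabla'*$. Together with Proposition \ref{bochner}, this
shows that $v\mapsto\omega_q\wedge v$ is an isomorphism from $P$ to $\Ha$.
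The form $T=(\ii)^{p^2}\{v,v\}$ is smooth and closed. Write
$D=\sum m_jD_j$ and $L=\mathcal O_X(D)$. By \eqref{pt1} and the
Poincar\'e--Lelong formula,
$$
Q_L(u)=\int_X\ii\Theta(L)\wedge\omega_{q-1}\wedge T
=2\pi\sum_jm_j\int_{D_j}\omega_{q-1}\wedge T.
$$
The integral over $D_j$ is the squared $L^2$ norm of the pull-back of $v$.
So $N_L$ is the kernel of the pull-back map. By case (a), the kernel in the
statement is $N_L^\perp$.
\end{proof}

We now turn to divisors which are vertical only in a numerical sense. For a
smooth closed semi-positive $(1,1)$-form $\gamma$, let $\nu(\gamma)$ be the
largest $k$ with $\gamma^k\not\equiv0$. It is the numerical dimension of the
class of $\gamma$.

\begin{prop}[Koll\'ar type injectivity theorem]\label{vertical}
In the situation of Theorem {\em\ref{main}}, let $\gamma$ be a smooth closed
semi-positive $(1,1)$-form with
$\ii\Theta(E\otimes F)\geq_{\Nak}\xId_E\otimes\gamma$ almost everywhere.
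Suppose that $\nu=\nu(\gamma)<n$ and that
\begin{equation}\label{vert}
\int_D\gamma^\nu\wedge\omega^{n-\nu-1}=0.
\end{equation}
Then $\times s$ is injective for all $q$.
\end{prop}

The proof needs a Morse type inequality. The argument below is a variant of
the mass concentration method of Demailly--P\u aun \cite{dp}; compare also
Witt Nystr\"om \cite{wn}.

\begin{lem}\label{mass}
Assume \eqref{vert}, and let $K>0$. For small $t>0$, the class of
$\gamma+t\omega-Kt\ii\Theta(L)$ is pseudo-effective.
\end{lem}

\begin{proof}
Choose $C>0$ with $\ii\Theta(L)\geq-C\omega$. Put
$\gamma_t=\gamma+t\omega$, $c=Kt$ and $y=t+Cc$. For $0<\epsilon<1$, let
$f_\epsilon=c\log(|s|^2+\epsilon)$, where $|s|=|s|_{h_L}$. Then
$$
\ddb f_\epsilon=c\beta_\epsilon-\frac{c|s|^2}{|s|^2+\epsilon}\ii\Theta(L),
\qquad
\beta_\epsilon=\frac{\epsilon\ii\{\nabla's,\nabla's\}_{h_L}}
{(|s|^2+\epsilon)^2}.
$$
The form $\beta_\epsilon$ is semi-positive of rank at most one, and it
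converges weakly to $2\pi[D]$ as $\epsilon\to0$. We have
$\gamma_t+\ddb f_\epsilon\leq\gamma_y+c\beta_\epsilon$.

By the theorem of Aubin \cite{aubin} and Yau \cite{yau}, for a K\"ahler form
$\gamma_t$ and a smooth positive volume form $\mu$, the equation
$(\gamma_t+\ddb\phi)^n=e^\phi\mu$ has a smooth solution with
$\gamma_t+\ddb\phi>0$. Let $\phi_\epsilon$ be such a solution of
$$
(\gamma_t+\ddb\phi_\epsilon)^n
=e^{\phi_\epsilon-f_\epsilon}(\gamma_y+c\beta_\epsilon)^n.
$$
At a maximum point of $\phi_\epsilon-f_\epsilon$ we have
$0<\gamma_t+\ddb\phi_\epsilon\leq\gamma_y+c\beta_\epsilon$. Hence
$\phi_\epsilon\leq f_\epsilon$ on $X$. Integrating the equation, we get
$$
\int_X\gamma_t^n\leq\int_Xe^{\phi_\epsilon-f_\epsilon}\gamma_y^n
+nc\int_X\beta_\epsilon\wedge\gamma_y^{n-1}.
$$
The left hand side is at least a positive constant times $t^{n-\nu}$. As
$\epsilon\to0$, the last term tends to $2\pi nc\int_D\gamma_y^{n-1}$, which
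is $O(t^{n-\nu+1})$ by \eqref{vert}. So, for a fixed small $t$, the first
integral on the right does not tend to zero as $\epsilon\to0$.

Since $e^{\phi_\epsilon-f_\epsilon}\leq1$, dominated convergence shows that
$\sup_X\phi_\epsilon$ does not tend to $-\infty$. These suprema are bounded
above. Hence, along a sequence $\epsilon\to0$, the $\phi_\epsilon$ converge
in $L^1$ to a quasi-psh function $\phi$ with $\gamma_t+\ddb\phi\geq0$ and
$\phi\leq c\psi$. On $X\setminus D$ we have
$$
\gamma_t-c\ii\Theta(L)+\ddb(\phi-c\psi)\geq0.
$$
As $\phi-c\psi$ is bounded above, it extends to a quasi-psh function which
satisfies the same inequality on $X$.
\end{proof}

\begin{proof}[Proof of Proposition {\em\ref{vertical}}]
Let $q\geq1$ and $u\in\Ha$. Proposition \ref{bochner} gives
$Q_\gamma(u)\leq0$. By Lemma \ref{mass} and Claim \ref{c1},
$$
0\leq Q_\gamma(u)+tq\|u\|^2-KtQ_L(u)
$$
for small $t>0$. Thus $Q_L(u)\leq q\|u\|^2/K$ for every $K>0$. It follows
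that $N_L=\Ha$, and $\Ker(\times s)=N_L^\perp=0$.
\end{proof}

Corollary \ref{vertical-cor} is the case where $h_F$ is smooth and
$\gamma=\ii\Theta(F)$. Our last example shows that the semi-positivity in
(iii) cannot be replaced by nefness.

\begin{ex}\label{atiyah}
Let $X$ be an elliptic curve, let $F$ be trivial, and let $E$ be the
nonsplit extension $0\to\mathcal O_X\to E\to\mathcal O_X\to0$. The bundle
$E$ is nef. The inclusion $\mathcal O_X\subset E$ induces an isomorphism on
$H^0$ and the zero map on $H^1$. Hence
$c_1(L)\cup:H^0(X,E)\to H^1(X,K_X\otimes E)\simeq\mathbb C$ is zero for every
$L$. If $\deg L>0$, then $H^1(X,K_X\otimes E\otimes L)=0$, so \eqref{seq} is
not exact for $q=1$.
\end{ex}

\end{document}
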